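\documentclass{lmcs}

\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{mathpartir}
\usepackage[hidelinks]{hyperref}

\newcommand{\define}[1]{\emph{#1}}
\newcommand{\ct}[1]{\mathcal{#1}}
\newcommand{\thy}[1]{\mathbb{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\arr}{\mathsf{arr}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\App}{\mathsf{App}}
\newcommand{\Lam}{\mathsf{Lam}}
\newcommand{\cast}{\mathsf{cast}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Asm}{\mathbf{Asm}}
\newcommand{\Psh}{\mathbf{Psh}}

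\begin{document}

\title[Polymorphism with all products]{Polymorphic theories and small categories with all products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
By a theorem of Pitts, every equational theory over the polymorphic $\lambda$-calculus is the theory of a model in which types are objects of a topos and polymorphic types are products.
The universes of these models are only asked to have the products that the calculus mentions, while those coming from realizability have all products.
We determine whether the theorem persists when all products are required.
First, we show that it does not: a consistent theory with one constant and one axiom has only degenerate models of this kind, in any locally cartesian closed category.
Next, we embed every small category fully into a complete small category.
Finally, we prove that equational completeness does persist, over locally cartesian closed categories, for pure $\beta\eta$-conversion and for all inhabited theories with simply typed axioms.
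\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The polymorphic $\lambda$-calculus, or System~F \cite{Gir72}, has received a variety of semantics, based on domains \cite{McC79,ABL86}, on realizability \cite{Hyl88,LM91} and on functor categories \cite{Pit87}.
Each of them has to account for the same two ways of forming types, namely
\begin{mathpar}
\inferrule*{\Theta\vdash\sigma \\ \Theta\vdash\tau}{\Theta\vdash\sigma\to\tau}
\and
\inferrule*{\Theta,X\vdash\sigma}{\Theta\vdash\forall X.\sigma}
\end{mathpar}
The simplest account would be a set $U$ of sets which contains the function space between any two of its members, and the product of any family of its members indexed by $U$ itself.
Classically this forces every member of $U$ to have at most one element, and Reynolds \cite{Rey84} showed that weaker set-theoretic readings fail as well.
Constructive mathematics does leave room for such a $U$, as was discovered in two different ways.

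The first is due to Moggi and Hyland \cite{Hyl88}.
The category of assemblies contains a family of objects, the modest sets, which is closed under products indexed by arbitrary objects and under equalizers.
This family is a complete small category, whereas in classical mathematics a small category with all products is a preorder \cite{Fre64}.
Closure under all products is what makes such a universe useful beyond System~F: it is the semantic counterpart of the impredicative sort of the Calculus of Constructions \cite{Str91,Jac99}.
The resulting model, however, satisfies equations that the calculus cannot prove.
For instance, each of its elements of type $\forall X.\sigma$ is a constant function when $X$ does not occur in $\sigma$.

The second is due to Pitts \cite{Pit87}.
Starting from an arbitrary polymorphic theory, he built a universe in a presheaf topos whose valid equations are precisely the derivable ones, and whose closed elements are precisely the definable ones.
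Thus reasoning about polymorphic types as constructive sets is complete.
His universe is closed under function spaces and under products indexed by its own object of types, but it is not closed under arbitrary products.

It is natural to ask whether the two features can be combined: \emph{does every polymorphic theory have a model which validates only the derivable equations, and whose universe has all products?}
As far as we know this question has remained unanswered, even for the pure calculus.
Passing to presheaves cannot settle it, since this creates new objects over which products would have to be taken.

The purpose of this paper is to answer the question.
We work over locally cartesian closed categories, which include all toposes as well as the categories of assemblies.
The answer is negative in general (Theorem~\ref{thm:negative}).
The theory of a constant $J:\forall X.\forall Y.\,X\to Y$ with the single axiom $J\,X\,X\,x=x$ is consistent, and it holds in well-known domain models, but in a universe with all products it implies every equation.
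The reason is that such a universe can never contain a type into which all of its types embed uniformly, unless it is degenerate.

We then show that this failure depends on the type variable in the axiom.
If the axioms of a theory are simply typed and all its types are inhabited, then it has a model with all products that validates exactly the derivable equations (Theorem~\ref{thm:simple}).
The same holds for the pure calculus, and there the model can be found in \emph{every} locally cartesian closed category that has a non-degenerate universe with all products (Theorem~\ref{thm:pure}).
These results rest on two constructions.
One places an arbitrary small category inside a complete small category.
The other attaches syntactic labels to the types of a universe, so that terms can be read back from their values.

\subsubsection*{Outline}
Section~\ref{sect:prelim} fixes notation for polymorphic theories and their models.
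Section~\ref{sect:complete} introduces universes with all products and proves the negative results.
In Section~\ref{sect:completion} we construct a completion of any small category.
Section~\ref{sect:gluing} describes the labelling construction and derives from it the two completeness theorems.
Section~\ref{sect:conclu} collects the results and compares them with earlier work.

\section{Preliminaries on polymorphism}\label{sect:prelim}

We recall the syntax of System~F and the notion of model used by Pitts; see \cite{Jac99} for background.

A \define{signature} consists of type constants $b$ and of term constants $c$, each with a closed type.
Types and terms are given by
\[
\sigma,\tau ::= X \mid b \mid \sigma\to\tau \mid \forall X.\sigma,
\qquad
t,u ::= x \mid c \mid \lambda x{:}\sigma.t \mid t\,u \mid \Lambda X.t \mid t\,\sigma,
\]
up to renaming of bound variables.
We write $\Theta;\Gamma\vdash t:\sigma$ for the usual typing judgement, where $\Theta$ lists type variables and $\Gamma$ lists typed term variables.
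A \define{theory} is a signature together with a set of axioms $\Theta;\Gamma\vdash t=u:\sigma$.
Its \define{derivable} equations form the least congruence which is closed under substitution and contains the axioms and the $\beta$- and $\eta$-laws for both abstractions.
The \define{pure} theory has no constants and no axioms.

Let $\true$ and $\false$ be the two projections of type $\forall X.\,X\to X\to X$.
A theory is \define{consistent} if it does not derive $\true=\false$ in the empty context.
It is \define{inhabited} if it has a closed term $\bot:\forall X.X$.
A type is \define{simple} if it is built from type constants using $\to$ only.
An equation is \define{simply typed} if $\Theta$ is empty and all types in $\Gamma$, as well as the types of all subterms of its two sides, are simple.
We write $\Nat$ for $\forall X.(X\to X)\to X\to X$ and $\num n$ for the Church numerals.

The \define{neutral} terms $n$ and the \define{long normal} terms $v$ are the well-typed terms generated by
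\[
n ::= x \mid c \mid n\,v \mid n\,\sigma,
\qquad
v ::= \lambda x{:}\sigma.v \mid \Lambda X.v \mid n,
\]
where the last clause applies only when the type of $n$ is a variable or a constant.
By Girard's normalization theorem \cite{Gir72}, followed by $\eta$-expansion, every term is $\beta\eta$-equal to a long normal one.

Throughout, $\ct B$ is a locally cartesian closed category with a terminal object.
We reason in its internal language, which is extensional type theory with dependent sums, dependent products and equality types \cite{See84,Hof95}.
A \define{universe} in $\ct B$ is just a morphism, regarded as a closed type $U$ with a family of types $\El(A)$ for $A:U$.
A morphism is \define{$U$-small}, or simply \define{small}, if it is a pullback of this one.
In other words, a type $B$ in some context is small if in that context there are a \define{code} $A:U$ and an isomorphism $\El(A)\cong B$.
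The universe is \define{degenerate} if it is a monomorphism, that is, if any two elements of any $\El(A)$ are equal.

It will be useful to separate the operations of a model from its laws.

\begin{defi}\label{def:model}
A \define{premodel} of a signature consists of a universe $U$, operations $\arr:U\times U\to U$ and $\all:(U\to U)\to U$, maps
\[
\app_{A,B}:\El(\arr(A,B))\rightleftarrows(\El(A)\to\El(B)):\lam_{A,B}
\]
\[
\App_F:\El(\all(F))\rightleftarrows\textstyle\prod_{A:U}\El(FA):\Lam_F
\]
depending on $A,B:U$ and $F:U\to U$, and closed elements $\sem b:U$ and $\sem c:\El\sem\sigma$ for all constants $b$ and $c:\sigma$.
It is a \define{model} if $\app$ is inverse to $\lam$ and $\App$ is inverse to $\Lam$.
\end{defi}

Here types are interpreted, relative to $\theta:U^\Theta$, by
\[
\sem X_\theta=\theta(X),\qquad
\sem{\sigma\to\tau}_\theta=\arr(\sem\sigma_\theta,\sem\tau_\theta),\qquad
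\sem{\forall X.\sigma}_\theta=\all(\lambda A.\sem\sigma_{\theta,A}).
\]
An induction gives $\sem{\sigma[\tau/X]}_\theta=\sem\sigma_{\theta,\sem\tau_\theta}$.
If $\gamma$ assigns an element of $\El\sem\tau_\theta$ to each $x:\tau$ in $\Gamma$, a term $\Theta;\Gamma\vdash t:\sigma$ has a value $\sem t_{\theta;\gamma}:\El\sem\sigma_\theta$, given by $\sem x_{\theta;\gamma}=\gamma(x)$ and
\begin{align*}
\sem{\lambda x{:}\tau.t}_{\theta;\gamma}&=\lam(\lambda d.\sem t_{\theta;\gamma,d}), &
\sem{t\,u}_{\theta;\gamma}&=\app(\sem t_{\theta;\gamma})(\sem u_{\theta;\gamma}),\\
\sem{\Lambda X.t}_{\theta;\gamma}&=\Lam(\lambda A.\sem t_{\theta,A;\gamma}), &
\sem{t\,\tau}_{\theta;\gamma}&=\App(\sem t_{\theta;\gamma})(\sem\tau_\theta).
\end{align*}
An equation is \define{valid} if, internally, its two sides have the same value for all $\theta$ and $\gamma$.
In a model the $\beta\eta$-laws are valid, and the valid equations form a congruence closed under substitution.

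A \define{model of a theory} is a model in which the axioms are valid.
It is \define{faithful} if every valid equation is derivable.
It is \define{full} if, for every closed type $\sigma$, each global element of $\El\sem\sigma$ is the value of a closed term.
Pitts' theorem \cite{Pit87} states that every theory has a full and faithful model in a presheaf topos.%
\footnote{The calculus of \cite{Pit87} also has finite product types, which we omit. None of our proofs depends on Pitts' theorem.}

\begin{rem}\label{rem:numerals}
A model validates $\true=\false$ exactly when its universe is degenerate, and then it validates every equation.
Since the equality test on numerals is definable, distinct numerals have distinct values in a non-degenerate model.
\end{rem}

\section{Complete universes}\label{sect:complete}

This section introduces the two closure conditions that we study and finds the limits of Pitts' theorem under each.
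We first dispose of equalizers and of fullness, which fail already for the pure theory.
We then turn to faithful models with all products.

\begin{defi}\label{def:complete}
A universe is \define{product-complete} if the dependent product of a small morphism along an arbitrary morphism is small.
It is \define{complete} if, in addition, the equalizer of any two maps between small morphisms over the same object is small.
A model is (product-)complete if its universe is.
\end{defi}

Internally, product-completeness says that $\prod_{i:I}B_i$ is small whenever the family $B_i$ is, for any type $I$ in any context.
Such a universe always carries a model of the pure theory: choose a code for $\El(A)\to\El(B)$ in context $A,B:U$, and one for $\prod_{A:U}\El(FA)$ in context $F:U\to U$.

\begin{exa}
The subobject classifier of a topos is a complete universe, and it is degenerate.
\end{exa}

\begin{exa}\label{ex:asm}
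Let $\mathbb A$ be a partial combinatory algebra, with pairing $\langle-,-\rangle$ and projections $p_0,p_1$.
An \define{assembly} is a set $Y$ with a non-empty subset of $\mathbb A$, the realizers of $y$, for each $y\in Y$.
A morphism is a function that is \define{tracked}, meaning that some element of $\mathbb A$ sends the realizers of each point to realizers of its image.
An assembly is \define{modest} if distinct points have no realizer in common.
We use the following standard facts \cite{Hyl88,LM91,Str91,Jac99}.
\begin{enumerate}
\item The category $\Asm(\mathbb A)$ is locally cartesian closed. Pullbacks are computed on underlying sets, with pairs realized by pairs of realizers.
\item For $q:Z\to J$ and $f:J\to I$, the points of $\Pi_fq$ are the pairs $(i,s)$ where $s$ is a tracked section of $q$ over $f^{-1}(i)$. Such a pair is realized by $\langle r,e\rangle$ when $r$ realizes $i$ and $e$ tracks $s$.
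\item The morphisms with modest fibres are the small morphisms of a complete universe, whose codes are the partial equivalence relations on $\mathbb A$. It is non-degenerate if $\mathbb A$ has at least two elements.
\end{enumerate}
\end{exa}

\subsection{Equalizers and fullness}

In a complete model the type $\forall X.X$ behaves like an empty type, a phenomenon studied in \cite{MMMS87}.

\begin{prop}\label{prop:equalizers}
A complete model validates every equation whose context contains a variable of type $\forall X.X$.
Hence no complete model of the pure theory, or of a consistent inhabited theory, is faithful.
\end{prop}

\begin{proof}
Let $d,d':B$ be the values of the two sides, where $B$ is small.
The equalizer of the constant maps $B\to B$ with values $d$ and $d'$ is $B\times(d=d')$.
It has a code, and instantiating the given variable at this code yields an element of it.
So $d=d'$.

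In an inhabited theory we may substitute $\bot$ for the variable, so that $\true=\false$ is valid.
In the pure theory, $x,y:\forall X.X\vdash x=y$ is valid, but erasing types shows that it is not derivable.
\end{proof}

Fullness is lost even without equalizers.
We use Girard's result \cite{Gir72} that some function on the natural numbers is representable in System~$\mathrm F_\omega$ and not in System~F.
(The two systems represent the provably total functions of higher-order and of second-order arithmetic, respectively.)

\begin{prop}\label{prop:full}
No non-degenerate product-complete model of the pure theory is full.
\end{prop}

\begin{proof}
Interpret the kinds of $\mathrm F_\omega$ as iterated function spaces over $U$.
For each such space $K$ choose a code for $\prod_{k:K}\El(Fk)$ in context $F:K\to U$, keeping the given choice for $K=U$.
The clauses of Section~\ref{sect:prelim} then extend the model to a sound interpretation of $\mathrm F_\omega$.
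Let $f$ be representable in $\mathrm F_\omega$ but not in F.
It gives a global element of $\El\sem{\Nat\to\Nat}$ sending $\sem{\num n}$ to $\sem{\num{f(n)}}$.
Suppose that this is the value of a closed term $t$ of F.
Each $t\,\num n$ is $\beta\eta$-equal to a numeral, which must be $\num{f(n)}$ by Remark~\ref{rem:numerals}.
So $t$ represents $f$, a contradiction.
\end{proof}

\subsection{Universal types}

It remains to consider faithful product-complete models.
Equality types need not be small in them, so the argument of Proposition~\ref{prop:equalizers} is not available.
However, equality types can still be used as \emph{exponents}.
If $Q$ is any type, two constant functions $Q\to D$ with values $a$ and $b$ are equal precisely when $Q$ implies $a=b$.
An embedding of $Q\to D$ into $D$ therefore turns this implication into an equation between elements of $D$, and this is enough for a diagonal argument.

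\begin{lem}\label{lem:universal}
Let $U$ be a product-complete universe and $D$ a small closed type.
If there is a family of injections $s_A:\El(A)\to D$ indexed by $A:U$, then $U$ is degenerate.
\end{lem}

\begin{proof}
It suffices to prove $a=b$ in context $a,b:D$, since every $\El(A)$ embeds in $D$.
The type $H=D\to D\to D$ is small, so there is an injection $\iota:H\to D$.
For $x:D$ put
\[
Q(x)\;=\;\prod_{f:H}\big((\iota f=x)\to(f\,x\,a=f\,x\,b)\big).
\]
The type $Q(x)\to D$ is a product of copies of $D$, hence it is small in context $a,b,x:D$.
Taking $s$ at a code for it, we obtain injections $j_x:(Q(x)\to D)\to D$ depending on $x$.
Define $h:H$ by $h\,x\,d=j_x(\lambda q.d)$.
Injectivity of $j_x$ and function extensionality give, for all $x:D$,
\[
(h\,x\,a=h\,x\,b)\;\longleftrightarrow\;(Q(x)\to a=b).
\]
Now let $x_0=\iota h$.
As $\iota$ is injective, $h$ is the only $f$ with $\iota f=x_0$.
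Therefore
\[
Q(x_0)\;\longleftrightarrow\;(h\,x_0\,a=h\,x_0\,b)\;\longleftrightarrow\;(Q(x_0)\to a=b).
\]
Reading from left to right, an element of $Q(x_0)$ gives a function that can be applied to that same element, so $Q(x_0)\to a=b$ holds.
Reading from right to left, $Q(x_0)$ then has an element.
Hence $a=b$.
\end{proof}

The hypothesis of the lemma can be enforced by a single equation, taken from Girard's operator $J$ \cite{Gir72}.

\begin{defi}
The theory $\thy J$ has one constant $J:\forall X.\forall Y.\,X\to Y$ and one axiom,
\[
X;\,x:X\vdash J\,X\,X\,x=x:X .
\]
\end{defi}

\begin{thm}\label{thm:negative}
The theory $\thy J$ is consistent and inhabited, and all its product-complete models are degenerate.
In particular it has no faithful product-complete model, in any topos or locally cartesian closed category.
\end{thm}

\begin{proof}
Erase all types from terms and replace $J$ by $\lambda x.x$.
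This sends derivable equations to $\beta\eta$-conversions of the untyped $\lambda$-calculus.
The erasures of $\true$ and $\false$ are distinct normal forms, so $\thy J$ is consistent by the Church--Rosser theorem.
It is inhabited by $\Lambda Y.\,J\,\sigma\,Y\,\true$, where $\sigma$ is the type of $\true$.

A model of $\thy J$ provides maps $J_{A,B}:\El(A)\to\El(B)$ for $A,B:U$, such that each $J_{A,A}$ is the identity.
The type $D=\prod_{B:U}\El(B)$ is small.
The map $s_A(x)=\lambda B.J_{A,B}(x)$ is injective, because $s_A(x)(A)=x$.
If the model is product-complete, Lemma~\ref{lem:universal} applies.
\end{proof}

\begin{exa}
In the closure model \cite{Sco76,McC79} and in the finitary projection model \cite{ABL86}, types are retractions of a single domain.
Applying the retraction $Y$ to an element of $X$ gives an interpretation of $J$.
So neither model can be mapped into a non-degenerate product-complete model in a way that preserves the polymorphic structure.
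\end{exa}

\section{The completion of a small category}\label{sect:completion}

The obstruction just found comes from a constant that has to act on every type of the universe.
We now show that the category of types, taken by itself, poses no obstruction: any small category sits fully inside a complete universe.
We first treat a category of sets of bounded size and then pass to presheaves.
Two auxiliary lemmas are proved in Appendix~\ref{app:A}.

Fix an uncountable strong limit cardinal $\kappa$.
The category $\Set_\kappa$ of sets of cardinality less than $\kappa$ is closed under finite limits and dependent products.
Call a set \define{short} if its cardinality is at most $\kappa$.

We use an infinitary version of Scott's graph model \cite{Sco76}; see \cite{FM89} for models of this kind.
Let $W$ be a set of cardinality $2^\kappa$.
It has $2^\kappa$ short subsets, so there is an injection $(u,w)\mapsto u\triangleright w$ sending a short $u\subseteq W$ and an element $w\in W$ to an element of $W$.
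Let $\mathbb A_\kappa$ be the powerset of $W$, with application
\[
x\cdot y=\{\,w \mid (u\triangleright w)\in x\text{ for some short }u\subseteq y\,\}.
\]
A function $f:\mathbb A_\kappa^n\to\mathbb A_\kappa$ is \define{continuous} if each $f(x_1,\dots,x_n)$ is the union of the sets $f(u_1,\dots,u_n)$ for short $u_i\subseteq x_i$.

\begin{lem}\label{lem:graph}
$\mathbb A_\kappa$ is a combinatory algebra, and a function $\mathbb A_\kappa\to\mathbb A_\kappa$ has the form $e\cdot(-)$ if and only if it is continuous.
\end{lem}

For each $X$ in $\Set_\kappa$ choose an injection $x\mapsto\bar x$ of $X$ into $W$.
Let $KX$ be the assembly on $X$ in which the only realizer of $x$ is $\{\bar x\}$.
It is modest.
Because a continuous function may inspect $\kappa$ many elements of its argument, it can recognize a function on $X$ from any of its trackers.
This is the point of the next proof.

\begin{prop}\label{prop:K}
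The assignment $K$ is a full and faithful functor $\Set_\kappa\to\Asm(\mathbb A_\kappa)$ which preserves finite limits and dependent products.
\end{prop}

\begin{proof}
Every function $g$ from a subset $X'$ of $KX$ to an assembly is tracked.
Indeed, choose a realizer $r_x$ of $g(x)$ for each $x\in X'$.
Then $y\mapsto\bigcup\{r_x\mid x\in X',\ \bar x\in y\}$ is continuous and sends $\{\bar x\}$ to $r_x$.
So $K$ is a full and faithful functor.

Next, let $Y$ be an assembly whose underlying set $Y_0$ is in $\Set_\kappa$.
By a \define{test} we mean a condition on $r\in\mathbb A_\kappa$ of the form $w\in f(r)$, with $f$ continuous.
Suppose that for each $y\in Y_0$ we have a short set of tests, such that a realizer of a point $y'$ passes all of them if and only if $y'=y$.
Consider the function
\[
r\;\mapsto\;\{\,\bar y\mid r\text{ passes all the tests for }y\,\}.
\]
It is continuous, because each test is witnessed by a short subset of $r$, and a short union of short sets is short.
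It tracks the identity $Y\to KY_0$.
The identity $KY_0\to Y$ is tracked by the first paragraph, so it is an isomorphism.

We apply this criterion three times, using Example~\ref{ex:asm}.
For the terminal assembly no test is needed.
For a point $(x,y)$ of a pullback $KX\times_{KZ}KY$, take the tests $\bar x\in p_0r$ and $\bar y\in p_1r$.
Finally, let $q:Z\to J$ and $f:J\to I$ be in $\Set_\kappa$.
All sections of $Kq$ over fibres of $Kf$ are tracked, so the underlying set of $\Pi_{Kf}Kq$ is $\Pi_fq$.
For a point $(i,s)$ take the tests
\[
\bar\imath\in p_0r,\qquad \overline{s(j)}\in(p_1r)\cdot\{\bar\jmath\}\quad\text{for all }j\in f^{-1}(i).
\]
In each of the three cases the comparison morphism is the identity on underlying sets, and hence it is invertible.
\end{proof}

For a category $\mathbb C$ internal to $\ct B$, let $\Psh_{\ct B}(\mathbb C)$ be the category of internal presheaves on $\mathbb C$.
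It is locally cartesian closed.
Finite limits are computed pointwise, and dependent products are given by the usual formula, recalled as \eqref{eq:pi} in Appendix~\ref{app:A}.
The next lemma is the lifting of Hofmann and Streicher \cite{HS97}, which was applied to impredicative universes by Uemura \cite{Uem19}.

\begin{lem}\label{lem:lift}
Let $V$ be a complete universe in $\ct B$.
The morphisms of $\Psh_{\ct B}(\mathbb C)$ whose underlying morphism is $V$-small are the small morphisms of a complete universe.
\end{lem}

If $\ct C$ is a category with fewer than $\kappa$ arrows, write $\Psh_\kappa(\ct C)$ for the category of presheaves on $\ct C$ with fewer than $\kappa$ elements in total.

\begin{thm}\label{thm:completion}
There are a locally cartesian closed category $\ct B$ with a complete universe, and a full and faithful functor $\Psh_\kappa(\ct C)\to\ct B$ which preserves finite limits and dependent products and sends every morphism to a small one.
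\end{thm}

\begin{proof}
The category $\ct C$ is internal to $\Set_\kappa$, and $\Psh_\kappa(\ct C)$ is its category of internal presheaves.
As $K$ preserves finite limits, $K\ct C$ is a category internal to $\Asm(\mathbb A_\kappa)$.
Let $\ct B$ be its category of internal presheaves, with the universe that Lemma~\ref{lem:lift} obtains from the modest sets.
Applying $K$ gives a functor $\Psh_\kappa(\ct C)\to\ct B$, which is full and faithful because $K$ is.
Finite limits and dependent products of internal presheaves are built from those of the ambient category, so they are preserved by Proposition~\ref{prop:K}.
A morphism in the image has a modest domain, hence modest fibres, and so it is small.
\end{proof}

Choosing $\kappa$ large enough and composing with the Yoneda embedding gives the following.

\begin{cor}\label{cor:completion}
Every small category embeds fully into the category of small closed types of a complete universe, preserving all the finite limits, exponentials and dependent products that it has.
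\end{cor}

\section{From premodels to product-complete models}\label{sect:gluing}

We can now construct faithful models.
The plan is to start from a premodel that tells terms apart, and to combine it with a product-complete universe that supplies the products.
We describe this combination in general, and then apply it to two premodels, whose properties are verified in Appendix~\ref{app:B}.

\begin{defi}
Let $P$ be a premodel, and write $T$ and $\Tm$ for its universe and the associated family.
We say that $P$ has \define{casts} if it comes with closed elements $a_0:T$ and $m_0:\Tm(a_0)$, and with maps $\cast_{a,b}:\Tm(a)\to\Tm(b)$ for $a,b:T$, such that each $\cast_{a,a}$ is the identity.
\end{defi}

By Theorem~\ref{thm:negative}, the model that we are about to build cannot have casts itself.
They will act only on the labels of its types.

\subsection{The model of labelled types}

Fix a product-complete universe $V$ in $\ct B$, and a premodel $P$ with casts whose family $\Tm$ is $V$-small.
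A \define{labelled type} is an element of
\[
G\;=\;\sum_{A:V}\ \sum_{a:T}\ (\Tm(a)\to\El(A))\times(\El(A)\to\Tm(a)).
\]
For $Z:G$ we write $|Z|$ for its \define{carrier} $\El(A)$ and $Z^\circ$ for its \define{label} $a$.
Its two maps are written $\up_Z:\Tm(Z^\circ)\to|Z|$ and $\dn_Z:|Z|\to\Tm(Z^\circ)$.
They are the maps of normalization by evaluation \cite{BS91,AHS96}, but we impose no condition on them.
We regard $G$ as a universe, with the family of carriers.

\begin{prop}\label{prop:G}
A type in context is $G$-small if and only if it is $V$-small and has an element in that context.
Consequently $G$ is product-complete.
\end{prop}

\begin{proof}
The carrier of $Z$ is $V$-small and has the element $\up_Z(\cast(m_0))$.
Conversely, a code $A:V$ and an element $d:\El(A)$ give the labelled type $(A,a_0,\lambda m.d,\lambda x.m_0)$.
Both conditions are preserved by dependent products.
\end{proof}

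To obtain a model we choose codes for function types and polymorphic types with more care.
In each clause below the carrier is $V$-small.
We fix a code for it, in the context of the displayed parameters, and leave the corresponding isomorphism implicit.
The unadorned operations are those of $P$.

\begin{itemize}
\item For $a:T$, the labelled type $\nu(a)$ has carrier $\Tm(a)$ and label $a$, and its two maps are identities.

\item For $Y,Z:G$, the labelled type $\arr^G(Y,Z)$ has carrier $|Y|\to|Z|$ and label $\arr(Y^\circ,Z^\circ)$, with
\[
\up(m)=\lambda y.\,\up_Z\big(\app(m)(\dn_Yy)\big),
\qquad
\dn(f)=\lam\big(\lambda m.\,\dn_Z(f(\up_Ym))\big).
\]

\item For $F:G\to G$, let $F^\circ:T\to T$ be $\lambda a.(F(\nu a))^\circ$.
The labelled type $\all^G(F)$ has carrier $\prod_{Z:G}|FZ|$ and label $\all(F^\circ)$, with
\[
\up(m)=\lambda Z.\,\up_{FZ}\big(\cast(\App(m)(Z^\circ))\big),
\qquad
\dn(f)=\Lam\big(\lambda a.\,\dn_{F(\nu a)}(f(\nu a))\big).
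\]
\end{itemize}
The cast in the last clause goes from $F^\circ(Z^\circ)$ to $(FZ)^\circ$.
It is needed because, for an arbitrary $F$, the label of $FZ$ may depend on more than the label of $Z$.

The implicit isomorphisms serve as $\app,\lam,\App,\Lam$ for $G$, so these are mutually inverse.
Type constants are interpreted by $\sem b^G=\nu(\sem b^P)$.

\begin{lem}\label{lem:labels}
For every type $\sigma$ over $\Theta$ and every $\xi:G^\Theta$ we have $(\sem\sigma^G_\xi)^\circ=\sem\sigma^P_{\xi^\circ}$, where $\xi^\circ(X)=\xi(X)^\circ$.
\end{lem}

\begin{proof}
By induction on $\sigma$.
Variables, constants and arrows are immediate.
The label of $\sem{\forall X.\sigma}^G_\xi$ is $\all(\lambda a.(\sem\sigma^G_{\xi,\nu a})^\circ)$.
Since $(\nu a)^\circ=a$, the induction hypothesis turns this into $\all(\lambda a.\sem\sigma^P_{\xi^\circ,a})$.
\end{proof}

We may therefore interpret a term constant $c:\sigma$ by $\sem c^G=\up(\sem c^P)$, using the map $\up$ of $\sem\sigma^G$.
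This completes the definition of a product-complete model, which we also call $G$.

Given an environment $(\theta;\gamma)$ for $\Theta;\Gamma$ in $P$, define one in $G$ by
\[
\theta^*(X)=\nu(\theta(X)),\qquad \gamma^*(x)=\up(\gamma(x)).
\]
Here and below, $\up$ and $\dn$ are taken at $\sem\sigma^G_{\theta^*}$, where $\sigma$ is the type of the term concerned.
By Lemma~\ref{lem:labels} the label of this labelled type is $\sem\sigma^P_\theta$.

\begin{lem}\label{lem:readback}
For all neutral $n$ and long normal $v$ in context $\Theta;\Gamma$, and all $(\theta;\gamma)$,
\[
\sem n^G_{\theta^*;\gamma^*}=\up\sem n^P_{\theta;\gamma},
\qquad
\dn\sem v^G_{\theta^*;\gamma^*}=\sem v^P_{\theta;\gamma}.
\]
Hence an equation between long normal terms that is valid in $G$ is valid in $P$.
\end{lem}

\begin{proof}
We prove both equations by simultaneous induction, omitting environments that do not change.
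For variables and constants the first one holds by definition.
For an application,
\[
\sem{n\,v}^G=(\up\sem n^P)(\sem v^G)=\up\big(\app(\sem n^P)(\dn\sem v^G)\big)=\up\big(\app(\sem n^P)(\sem v^P)\big)=\up\sem{n\,v}^P .
\]
Consider $n\,\tau$ with $n:\forall X.\sigma$.
Put $F=\lambda Y.\sem\sigma^G_{\theta^*,Y}$ and $Z=\sem\tau^G_{\theta^*}$, so that $FZ=\sem{\sigma[\tau/X]}^G_{\theta^*}$.
By Lemma~\ref{lem:labels} we have $Z^\circ=\sem\tau^P_\theta$, and both $F^\circ(Z^\circ)$ and $(FZ)^\circ$ are equal to $\sem\sigma^P_{\theta,Z^\circ}$.
So the cast is an identity, and
\[
\sem{n\,\tau}^G=(\up\sem n^P)(Z)=\up_{FZ}\big(\App(\sem n^P)(\sem\tau^P)\big)=\up\sem{n\,\tau}^P .
\]

If a neutral term is long normal, its type is interpreted by some $\nu(a)$.
Both maps are then identities, and the second equation follows from the first.
For the two abstractions,
\begin{align*}
\dn\sem{\lambda x{:}\sigma.v}^G_{\theta^*;\gamma^*}
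&=\lam\big(\lambda m.\,\dn\sem v^G_{\theta^*;\gamma^*,\up m}\big)
=\lam\big(\lambda m.\sem v^P_{\theta;\gamma,m}\big),\\
\dn\sem{\Lambda X.v}^G_{\theta^*;\gamma^*}
&=\Lam\big(\lambda a.\,\dn\sem v^G_{\theta^*,\nu a;\gamma^*}\big)
=\Lam\big(\lambda a.\sem v^P_{\theta,a;\gamma}\big).
\end{align*}
In the last line $\gamma^*$ is unaffected by extending $\theta$, because $X$ does not occur in $\Gamma$.

For the final claim, evaluate both sides of the equation at $(\theta^*;\gamma^*)$ and apply $\dn$.
\end{proof}

Simply typed equations also travel in the opposite direction.

\begin{lem}\label{lem:simple}
Suppose that $\app$ and $\lam$ are mutually inverse in $P$.
Then every simply typed equation valid in $P$ is valid in $G$.
\end{lem}

\begin{proof}
Call $Z:G$ \define{tight} if $\up_Z$ and $\dn_Z$ are mutually inverse.
Each $\nu(a)$ is tight.
If $Y$ and $Z$ are tight then so is $\arr^G(Y,Z)$, since
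\[
\dn\up m=\lam(\app(m))=m,\qquad \up\dn f=\lambda y.\,\up_Z\dn_Z(f(\up_Y\dn_Yy))=f .
\]
In that case we also have $\app(\dn f)(\dn_Yy)=\dn_Z(f\,y)$.
In particular every simple type has a tight interpretation.

Let $t$ be a side of a simply typed equation and let $\delta$ be an environment in $G$.
We claim that $\dn\sem t^G_\delta=\sem t^P_{\dn\delta}$, by induction on $t$.
This is clear for variables.
It follows from $\dn\up m=m$ for constants and abstractions, and from the formula for $\app$ above for applications.
So, if $t=u$ is valid in $P$, then $\dn\sem t^G_\delta=\dn\sem u^G_\delta$.
As $\dn$ is invertible here, $t=u$ is valid in $G$.
\end{proof}

\subsection{The pure theory}

For the pure calculus the premodel only has to record syntax.
This can be done with Church numerals, and so inside any given universe.

\begin{lem}\label{lem:numbering}
Let $V$ be a non-degenerate product-complete universe in $\ct B$.
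There is a premodel with casts of the empty signature in $\ct B$, whose family $\Tm$ is $V$-small, and in which distinct closed terms of the same type have distinct values.
\end{lem}

\begin{thm}\label{thm:pure}
A locally cartesian closed category contains a faithful product-complete model of the pure theory if and only if it contains a non-degenerate product-complete universe.
\end{thm}

\begin{proof}
A faithful model separates $\true$ from $\false$, so its universe is non-degenerate.
Conversely, given $V$, let $P$ be as in Lemma~\ref{lem:numbering} and form the product-complete model $G$.
Suppose that $t=u$ is valid in $G$.
Abstracting the variables of the context, we may assume that $t$ and $u$ are closed.
Let $t'$ and $u'$ be long normal terms $\beta\eta$-equal to them.
Then $t'=u'$ is valid in $G$, hence in $P$ by Lemma~\ref{lem:readback}.
So $t'$ and $u'$ are the same term, and $t=u$ is derivable.
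\end{proof}

\begin{exa}
Take the modest sets over Kleene's first algebra.
The usual model on this universe is not faithful.
Theorem~\ref{thm:pure} gives a second model in the same category of assemblies, whose small families are, by Proposition~\ref{prop:G}, the modest families that have a section.
Its function types are full function spaces, its polymorphic types are full products, and it validates exactly the $\beta\eta$-conversions.
\end{exa}

\subsection{Theories with simply typed axioms}

When there are axioms, the premodel must validate them, so we take it to consist of terms modulo the theory.
We use presheaves on contexts, as Pitts does, with one change: type variables may be renamed injectively but not substituted.
Equality of types then becomes decidable, which provides the casts.

\begin{lem}\label{lem:terms}
Let $\thy T$ be an inhabited theory.
There are a small category $\ct C$ and a premodel with casts in presheaves on $\ct C$, in which $\app$ and $\lam$ are mutually inverse, and in which an equation is valid if and only if $\thy T$ derives it.
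\end{lem}

\begin{thm}\label{thm:simple}
Every inhabited theory whose axioms are simply typed has a faithful product-complete model.
\end{thm}

\begin{proof}
Take $\ct C$ and the premodel of Lemma~\ref{lem:terms}.
Choose an uncountable strong limit cardinal $\kappa$ larger than the number of arrows of $\ct C$ and the number of elements of the universe and family of the premodel.
The premodel then lies in $\Psh_\kappa(\ct C)$.
The functor of Theorem~\ref{thm:completion} preserves finite limits and dependent products, so it carries this premodel to a premodel with casts $P$ in $\ct B$, and it commutes with the interpretation of terms.
As the functor is faithful, the equations valid in $P$ are still exactly the derivable ones.
Moreover $\app$ and $\lam$ remain inverse, and $\Tm$ is now small for a complete universe $V$.

Form the product-complete model $G$ from $P$ and $V$.
It validates the axioms by Lemma~\ref{lem:simple}.
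Conversely, suppose that $t=u$ is valid in $G$, and let $t'$ and $u'$ be long normal terms $\beta\eta$-equal to $t$ and $u$.
Then $t'=u'$ is valid in $G$, hence in $P$ by Lemma~\ref{lem:readback}.
So it is derivable, and therefore so is $t=u$.
\end{proof}

\begin{rem}
The constants of the theory may have arbitrary polymorphic types, provided that those occurring in axioms have simple ones.
If the theory is not inhabited, the theorem can be applied after adding a fresh constant of type $\forall X.X$.
The equations of the original language valid in the resulting model are those that become derivable when unused variables may be dropped from contexts, as in the semantics with non-empty types of \cite{BMM90}.
By Theorem~\ref{thm:negative}, the hypothesis on the axioms cannot be omitted.
\end{rem}

\section{Conclusions}\label{sect:conclu}

We have asked whether Pitts' completeness theorem survives when the universe of a model is required to have all products, and we have shown that it does not.
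It does survive, over locally cartesian closed categories, for the pure calculus and for inhabited theories with simply typed axioms.
The following table records whether every theory of the given kind has a faithful model of the given kind.

\begin{center}
\begin{tabular}{l|ccc}
 & any model & product-complete & complete\\
\hline
pure theory & yes \cite{Pit87} & yes (\ref{thm:pure}) & no (\ref{prop:equalizers})\\
inhabited, simply typed axioms & yes \cite{Pit87} & yes (\ref{thm:simple}) & no (\ref{prop:equalizers})\\
arbitrary theory & yes \cite{Pit87} & no (\ref{thm:negative}) & no (\ref{prop:equalizers})
\end{tabular}
\end{center}

Fullness, the other half of Pitts' theorem, fails already for the pure theory (Proposition~\ref{prop:full}).
On the other hand, the cartesian closed category of closed types of any theory embeds fully into a complete universe (Corollary~\ref{cor:completion}).
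So the missing products can always be added.
What may be impossible is to let the polymorphic constants act on them.

\subsubsection*{Related work}
Lemma~\ref{lem:universal} is closest to the theorem of Pitts and Taylor \cite{PT89} that a locally cartesian closed category in which every morphism is small is degenerate.
Like theirs, our proof is a diagonal argument, here in the form of Curry's paradox.
It differs in that neither the universe nor any equality type is assumed to be small.
Pitts \cite{Pit89} found a different limitation of topos models, namely that non-trivial power objects do not embed in polymorphic types.
Devriese, Patrignani and Piessens \cite{DPP18} showed that a universal type conflicts with parametricity; Lemma~\ref{lem:universal} makes no parametricity assumption.

Models of System~F that validate only $\beta\eta$-conversion, other than term models, were obtained by Berardi and Berline \cite{BB02}, building on a model of Barbanera and Berardi \cite{BB03}.
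Those are domain models, in which polymorphic maps can inspect their type arguments, as ours can inspect labels.
Theorem~\ref{thm:pure} adds closure under all products, and it holds in every category where this is possible at all.
In the latter respect it parallels Simpson's results for the simply typed calculus \cite{Sim95}.
The maps $\up$ and $\dn$ and the use of de Bruijn levels in Lemma~\ref{lem:numbering} come from Berger and Schwichtenberg \cite{BS91}.
Making such maps part of the interpretation of a type variable is due to Altenkirch, Hofmann and Streicher \cite{AHS96}.
Since we assume normalization rather than prove it, we need no correctness condition on these maps, and so we can keep the full function spaces and products.

Breazu-Tannen and Meyer \cite{BM87} proved that polymorphism is conservative over simply typed theories, and that every model of the simply typed calculus embeds fully in a model of the polymorphic one.
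Corollary~\ref{cor:completion} is a result of the same kind for arbitrary small categories, with a complete target.
Theorem~\ref{thm:simple} controls the equations at polymorphic types as well.

\subsubsection*{Future work}
Our positive results have two limitations.
The ambient categories that we construct are locally cartesian closed, and we have not tried to make them toposes, where completeness of small categories is a more delicate notion \cite{HRR90}.
We also have not determined whether inhabitation can be dropped from Theorem~\ref{thm:simple}.

A further problem is to describe the pure equations valid in all complete models.
They include those of Proposition~\ref{prop:equalizers}, and our method does not apply to them because labelled types are never empty.
Finally, the proof of Lemma~\ref{lem:readback} uses little beyond the shape of normal forms, so it would be worth adapting it to System~$\mathrm F_\omega$ and to the Calculus of Constructions.

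\appendix

\section{Proofs for Section~\ref{sect:completion}}\label{app:A}

\subsection{The graph algebra}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Continuous functions are monotone.
Constants, projections and application are continuous by inspection, so every $e\cdot(-)$ is continuous.

Continuous functions are closed under composition.
Indeed, let $w\in f(g_1(\vec x),\dots,g_k(\vec x))$.
There are short $u_i\subseteq g_i(\vec x)$ with $w\in f(\vec u)$.
Each element of each $u_i$ belongs to $g_i(\vec v)$ for some short $\vec v\subseteq\vec x$.
The componentwise union $\vec z$ of these at most $\kappa$ tuples is short, and $w\in f(g_1(\vec z),\dots,g_k(\vec z))$ by monotonicity.
The reverse inclusion is monotonicity again.

If $f(\vec x,y)$ is continuous, then so is
\[
g(\vec x)=\{\,u\triangleright w\mid u\text{ short},\ w\in f(\vec x,u)\,\},
\]
and $g(\vec x)\cdot y=f(\vec x,y)$ because $\triangleright$ is injective.
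Iterating, every continuous function of $n$ arguments has the form $e\cdot x_1\cdots x_n$.
Applying this to $(x,y)\mapsto x$ and to $(x,y,z)\mapsto(x\cdot z)\cdot(y\cdot z)$ gives the two basic combinators.
\end{proof}

\subsection{Universes of presheaves}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
We argue in the internal language of $\ct B$.
A morphism into a presheaf $\Delta$ is a family $B(c,\delta)$, for $c$ in $\mathbb C$ and $\delta:\Delta(c)$, with functorial restriction maps $B(c,\delta)\to B(d,\delta f)$ for $f:d\to c$.
Call it \define{pointwise small} if $B(c,\delta)$ is $V$-small in context $c,\delta$.

Let $\hat V(c)$ be the type of pairs $(A,\alpha)$, where $A$ assigns a code $A(f):V$ to each arrow $f$ into $c$, and $\alpha$ is a functorial family of maps $\alpha_{f,g}:\El(A(f))\to\El(A(fg))$.
Composition in $\mathbb C$ makes $\hat V$ a presheaf.
Over it we put the family $\El(A(\mathrm{id}_c))$, with restriction maps $\alpha_{\mathrm{id},g}$.
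This family is pointwise small, and hence so are its pullbacks.

Conversely, let $B$ be pointwise small, with codes $k(c,\delta)$ and isomorphisms $\El(k(c,\delta))\cong B(c,\delta)$.
Send $(c,\delta)$ to the pair $(A,\alpha)$ in which $A(f)=k(d,\delta f)$ for $f:d\to c$, and $\alpha$ is the restriction of $B$ transported along these isomorphisms.
This is a natural map $\Delta\to\hat V$, and the pullback of our family along it is isomorphic to $B$.
So the $\hat V$-small morphisms are the pointwise small ones.

Equalizers are computed pointwise, so they preserve pointwise smallness.
Let $I$ be any family over $\Delta$, and let $B$ be a pointwise small family over the total presheaf of $I$.
Their dependent product at $(c,\delta)$ is the equalizer of the two maps
\begin{equation}\label{eq:pi}
\prod_{f:d\to c}\ \prod_{i:I(d,\delta f)}B(d,\delta f,i)
\;\rightrightarrows\;
\prod_{f:d\to c}\ \prod_{i:I(d,\delta f)}\ \prod_{g:e\to d}B(e,\delta fg,ig)
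\end{equation}
which send $s$ to $s(f,i)g$ and to $s(fg,ig)$.
Both products are $V$-small, and hence so is the equalizer.
\end{proof}

\section{Proofs for Section~\ref{sect:gluing}}\label{app:B}

\subsection{The premodel of G\"odel numbers}

\begin{proof}[Proof of Lemma~\ref{lem:numbering}]
Choose a model of the pure theory on $V$, and put $N=\El\sem\Nat$ and $S=(N\to N)$.
The type $S$ is $V$-small.
Fix an injective primitive recursive coding $\langle-,-,-\rangle$ of triples of natural numbers.
This coding and the successor are representable in System~F.
They therefore give operations on $N$, written in the same way, which act correctly on the values of numerals.

Let $T=S$ and $\Tm(a)=S$.
Let all casts be identities, and let $a_0$ and $m_0$ be the identity of $N$.
With $\var(n)=\lambda k.\langle0,n,0\rangle$, define
\begin{align*}
\arr(a,b)&=\lambda n.\langle1,a\,n,b\,n\rangle, &
\all(F)&=\lambda n.\langle2,F(\var(n))(n+1),0\rangle,\\
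\app_{a,b}(m)(m')&=\lambda n.\langle3,m\,n,m'\,n\rangle, &
\lam_{a,b}(g)&=\lambda n.\langle4,a\,n,g(\var(n))(n+1)\rangle,\\
\App_F(m)(a)&=\lambda n.\langle5,m\,n,a\,n\rangle, &
\Lam_F(g)&=\lambda n.\langle6,g(\var(n))(n+1),0\rangle.
\end{align*}
This is a premodel with casts.

Let $e$ be a type or a term, let $\ell$ assign natural numbers to the variables of its context, and let $n$ be a natural number.
Define the number $\#^n_\ell e$ by $\#^n_\ell z=\langle0,\ell(z),0\rangle$ for a variable $z$ of either sort, and
\begin{align*}
\#^n_\ell(\sigma\to\tau)&=\langle1,\#^n_\ell\sigma,\#^n_\ell\tau\rangle, &
\#^n_\ell(\forall X.\sigma)&=\langle2,\#^{n+1}_{\ell[X\mapsto n]}\sigma,0\rangle,\\
\#^n_\ell(t\,u)&=\langle3,\#^n_\ell t,\#^n_\ell u\rangle, &
\#^n_\ell(\lambda x{:}\sigma.t)&=\langle4,\#^n_\ell\sigma,\#^{n+1}_{\ell[x\mapsto n]}t\rangle,\\
\#^n_\ell(t\,\sigma)&=\langle5,\#^n_\ell t,\#^n_\ell\sigma\rangle, &
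\#^n_\ell(\Lambda X.t)&=\langle6,\#^{n+1}_{\ell[X\mapsto n]}t,0\rangle.
\end{align*}
Evaluate $e$ in the environment sending each variable $z$ to $\var(\sem{\num{\ell(z)}})$.
Comparing the two displays, an induction on $e$ shows that the resulting element of $S$ sends the value of the numeral of $n$ to the value of the numeral of $\#^n_\ell e$.

For a closed term $t$, the number $\#^0t$ codes the syntax tree of $t$ with bound variables written as de Bruijn levels, so it determines $t$.
By Remark~\ref{rem:numerals}, closed terms with the same value are therefore equal.
\end{proof}

\subsection{The premodel of terms}

Binders are treated below as in the presheaf semantics of higher-order abstract syntax \cite{Hof99}.

\begin{proof}[Proof of Lemma~\ref{lem:terms}]
The objects of $\ct C$ are the contexts $\Theta;\Gamma$ over fixed countable sets of variables.
An arrow $(\Theta';\Gamma')\to(\Theta;\Gamma)$ consists of an injection $\rho:\Theta\to\Theta'$ and, for each $x:\sigma$ in $\Gamma$, a term $\Theta';\Gamma'\vdash t_x:\sigma[\rho]$ modulo derivable equality.
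Composition is substitution.

The universe $T$ is the presheaf $\Ty$, where $\Ty(\Theta;\Gamma)$ is the set of types over $\Theta$.
For $c=(\Theta;\Gamma)$ and $\sigma\in\Ty(c)$, let $\Tm(c,\sigma)$ be the set of terms of type $\sigma$ in context $c$, modulo derivable equality.
Arrows act by substitution.
Constants are interpreted by themselves, and $\arr(\sigma,\tau)=\sigma\to\tau$.

\emph{Functions.}
An element of $\Tm(\sigma)\to\Tm(\tau)$ at stage $c$ is a natural assignment of elements of $\Tm(d,\tau f)$ to pairs consisting of $f:d\to c$ and $m\in\Tm(d,\sigma f)$.
Such pairs are the arrows from $d$ to the context $(c,x:\sigma)$.
By the Yoneda lemma these assignments correspond to the elements of $\Tm((c,x:\sigma),\tau)$.
By the $\beta\eta$-laws the latter correspond to the elements of $\Tm(c,\sigma\to\tau)$.
Both bijections are natural, and their composites define mutually inverse maps $\app$ and $\lam$.

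\emph{Casts.}
Put $a_0=\forall X.X$ and $m_0=\bot$.
Let $\cast_{\sigma,\tau}(m)$ be $m$ if $\sigma=\tau$, and $\bot\,\tau$ otherwise.
This is natural, because injective renamings preserve and reflect equality of types.

\emph{Quantifiers.}
Let $c^+$ be $c$ extended with a fresh type variable $X$, and let $w:c^+\to c$ be the weakening.
An element $F$ of $\Ty\to\Ty$ at stage $c$ is a natural assignment of types $F(f,\sigma)\in\Ty(d)$ to $f:d\to c$ and $\sigma\in\Ty(d)$.
Likewise an element $g$ of $\prod_{a:\Ty}\Tm(Fa)$ assigns terms $g(f,\sigma)$ of type $F(f,\sigma)$.
Define
\[
\all(F)=\forall X.\,F(w,X),\qquad \Lam_F(g)=\Lambda X.\,g(w,X).
\]
Every $f:d\to c$ extends to an arrow $f^+:d^+\to c^+$ which matches the two fresh variables and satisfies $wf^+=fw$.
Naturality of $F$ and $g$ along $f^+$ shows that both definitions are natural and do not depend on the choice of $X$.
For $m\in\Tm(c,\all(F))$ and $\sigma\in\Ty(c)$, let $\App_F(m)(\sigma)$ be the cast of the term $m\,\sigma$ from its type $F(w,X)[\sigma/X]$ to $F(\mathrm{id},\sigma)$.
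This is natural in $(F,m,\sigma)$, so it defines $\App$.

\emph{Validity.}
An environment $(\theta;\gamma)$ at stage $c$ is a substitution of arbitrary types and terms in context $c$ for variables.
An induction on types gives $\sem\sigma_\theta=\sigma[\theta]$.
It follows that the cast in $\App_F$ is an identity when $F=\lambda a.\sem\sigma_{\theta,a}$.
An induction on terms then gives $\sem t_{\theta;\gamma}=t[\theta;\gamma]$.
A derivable equation is therefore valid, since derivability is closed under substitution.
A valid equation is derivable, as we see by evaluating it at the identity substitution.
\end{proof}

\end{document}
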